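\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\fun}{\mathsf{F}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Nei}{\mathcal{N}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\BA}{\mathfrak{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\BC}{\mathfrak{C}}
\newcommand{\BD}{\mathfrak{D}}
\newcommand{\hearts}{\heartsuit}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\title{A Short Proof of Uniform Interpolation\\ in Coalgebraic Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
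  A uniform interpolant of a formula expresses everything that the
  formula says about a chosen set of variables. For coalgebraic modal
  logics with finitely many modalities, Seifan, Schr\"oder and
  Pattinson have shown that uniform interpolants exist under a
  condition called one-step interpolation, and have related this
  condition to preservation of finite surjective weak pullbacks. We
  give a short, self-contained proof of their theorem. It rests on the
  fact that interpolation between finite algebras of sets amounts to
  amalgamation of points, and replaces their model construction with
  the addition of a single state. The proof shows that the
  monotonicity assumption in the theorem is unnecessary. One further
  argument confirms their conjecture that one-step, Craig and uniform
  interpolation are all equivalent.
\end{abstract}

\section{Introduction}

A logic has \emph{(Craig) interpolation}~\cite{Craig57} if each valid
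implication $\phi\to\psi$ splits into valid implications
$\phi\to\rho$ and $\rho\to\psi$ where $\rho$ uses only variables
common to $\phi$ and $\psi$. Interpolation is \emph{uniform} if, once
$\phi$ and the common variables are given, the same $\rho$ works for
all $\psi$. The modal logic $K$ has the stronger
property~\cite{Ghilardi95,Visser96}, whereas $S4$ has only the weaker
one~\cite{GhilardiZawadowski95}.

Coalgebraic modal logic~\cite{Pattinson04,Schroder08} treats
relational, neighbourhood, weighted and game-based semantics together,
by taking frames to be coalgebras for a set functor. Its
\emph{one-step logic} has a single layer of modalities and speaks about
the successors of a single state. The main theorem of Seifan,
Schr\"oder and Pattinson~\cite[Theorem~5.7]{SSP} states that, for a
finite set of modalities, each of the following properties implies the
next:
\begin{enumerate}
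\item the modalities are separating, and the functor preserves finite
  surjective weak pullbacks;
\item the logic has one-step interpolation;
\item the logic has uniform interpolation;
\item the logic has interpolation;
\item the one-step logic has interpolation.
\end{enumerate}
It also states that (2) implies (1) if the modalities are separating
and monotone.

The main work in~\cite{SSP} lies in the step from (2) to (3). It
starts from two canonical models in the shape of layered dags, forms a
fibred product of their layers, defines a pseudo-satisfaction relation
on it, finds a coalgebra structure coherent with this relation, and
ends with a truth lemma. The step from (4) to (5) uses the tree model
property and surgery on trees. The step from (2) to (1) uses a functor
of maximally satisfiable sets and a compatibility lemma for monotone
modalities.

We need none of these constructions. Interpolation between finite
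algebras of sets says that two points which agree on the common part
can be merged into a third (Lemma~\ref{lem:amalg}). In these terms,
(1) and (2) both say that mergers of points of $X$ lift to mergers of
points of $\fun X$. For (3), we work in one model that realizes every
theory, and merge two states by merging their valuations and their
successor structures. The successors already exist in the model, so
only one new state is ever required.

Monotonicity plays no role in the argument. Moreover, the same lemma
yields the implication from (5) to (2), which is conjectured
in~\cite{SSP}; the proof of the original theorem does not depend on
this addition. All proofs are given in full, and none relies on a
cited result.

\subsubsection*{Related Work}
The closest earlier work is~\cite{SSP}, which to our knowledge contains
the only previous proof in this generality. We use its definitions, and
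keep three of its ideas: the induction on rank in which algebras of
definable sets are fed to one-step interpolation; the two algebras
attached to a pullback in Lemma~\ref{lem:necessary}; and the freezing
of deep subformulas in Lemma~\ref{lem:flatten}.

Deriving interpolation from amalgamation of states is classical for
$K$; see the survey by Bezhanishvili, ten Cate and
Iemhoff~\cite{SixProofs}. The claim in the proof of
Theorem~\ref{thm:uniform} is a coalgebraic counterpart of Visser's
amalgamation along bounded bisimulations~\cite{Visser96}, and finite
algebras graded by rank are central to Ghilardi's
proof~\cite{Ghilardi95}. Lemma~\ref{lem:amalg} is a form of the
folklore link between interpolation and commuting equivalence
relations. Attaching a new root to a model is a standard device
(e.g.~\cite{SchroderPattinson09}). Gumm and Henkel have shown that
weak preservation of surjective pullbacks reduces to that of kernel
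pairs~\cite{Gumm20}; in line with this,
Lemma~\ref{lem:sufficient} uses only a kernel pair.

Pattinson and Schr\"oder~\cite{PattinsonSchroder10} obtain Craig
interpolation from a one-step condition by means of cut-free sequent
systems. Other generic uniform interpolation theorems assume
quasifunctorial lax liftings~\cite{MartiEA15} or disjunctive
bases~\cite{EnqvistVenema19}. These extend to fixpoint logics, but are
confined to monotone modalities.

\section{Preliminaries}

Fix a functor $\fun:\Set\to\Set$. We write $\Pow X$ for the powerset
of $X$ and put $2=\{0,1\}$.

\subsection{Algebras of Sets}

An \emph{algebra on $X$} is a Boolean subalgebra $\BA$ of $\Pow X$. We
write $x\sim_\BA y$ if $x$ and $y$ belong to the same members of
$\BA$; it suffices to test this on generators. If $\BA$ is finite,
its members are exactly the unions of $\sim_\BA$-classes. For
$f:Y\to X$, we have the algebra $f^{-1}\BA=\{f^{-1}[A]\mid A\in\BA\}$
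on $Y$.

\subsection{Coalgebraic Modal Logic}

Fix a countably infinite set $V$ of variables and a \emph{finite} set
$\Lambda$ of modalities of finite arities. An $n$-ary
$\hearts\in\Lambda$ is interpreted by a \emph{predicate lifting}, i.e.\
by maps $\hearts_X:(\Pow X)^n\to\Pow(\fun X)$ that are natural:
\begin{equation}\label{eq:nat}
  \hearts_Y(f^{-1}[A_1],\dots,f^{-1}[A_n])
  =(\fun f)^{-1}[\hearts_X(A_1,\dots,A_n)]\qquad\text{for }f:Y\to X.
\end{equation}
The formulas of the logic $\Lang(\Lambda)$ are built from $V$ and
$\bot$ by $\neg$, $\land$ and the modalities. The \emph{rank} of a
formula is its modal nesting depth, and a formula is \emph{over} $W$ if
its variables lie in $W$. A \emph{model} $(X,\xi,\tau)$ consists of
maps $\xi:X\to\fun X$ and $\tau:V\to\Pow X$. Extensions
$\Sem{\phi}\subseteq X$ are given by $\Sem{v}=\tau(v)$, the Boolean
clauses, and
\[
  \Sem{\hearts(\phi_1,\dots,\phi_n)}
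  =\xi^{-1}[\hearts_X(\Sem{\phi_1},\dots,\Sem{\phi_n})].
\]
A state $x$ \emph{satisfies} $\phi$ if $x\in\Sem{\phi}$, and its
\emph{theory} is the set of formulas it satisfies. A formula is
\emph{valid} if all states of all models satisfy it.

\paragraph{The One-Step Logic}
A \emph{one-step formula} is a Boolean combination of formulas
$\hearts(\chi_1,\dots,\chi_n)$ with propositional $\chi_i$. Given a
one-step formula $\phi$ over $W$ and $\tau:W\to\Pow X$, we evaluate the
$\chi_i$ in $\Pow X$ and apply the $\hearts_X$ to obtain a set
$\phi\tau\subseteq\fun X$. We call $\phi$ \emph{one-step valid} if
$\phi\tau=\fun X$ for all $X$ and $\tau$. For finite $W$, let
$\kappa(v)=\{a\in 2^W\mid a(v)=1\}$. Every $\tau$ has the form
$v\mapsto f^{-1}[\kappa(v)]$ for some $f:X\to 2^W$, and then
$\phi\tau=(\fun f)^{-1}[\phi\kappa]$ by~\eqref{eq:nat}. Hence
\begin{equation}\label{eq:canonical}
  \phi\to\psi\text{ is one-step valid}
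  \quad\text{iff}\quad\phi\kappa\subseteq\psi\kappa.
\end{equation}

For an algebra $\BA$ on $X$, let $L\BA$ be the algebra on $\fun X$
generated by the sets $\hearts_X(A_1,\dots,A_n)$ with $A_i\in\BA$. Its
members are the extensions of one-step formulas with arguments from
$\BA$. It grows with $\BA$, and is finite if $\BA$ is. We call
$\Lambda$ \emph{separating} if $\sim_{L\Pow X}$ is equality on $\fun X$
for every $X$.

\begin{lem}\label{lem:nat}
  Let $\BA$ be an algebra on $X$.
  \begin{enumerate}
  \item[(a)] If $f,g:Y\to X$ and $f(y)\sim_\BA g(y)$ for all $y$, then
    $\fun f(w)\sim_{L\BA}\fun g(w)$ for all $w\in\fun Y$.
  \item[(b)] Let $\BA=p^{-1}\Pow Z$ for some $p:X\to Z$. Then
    $\fun p(s)=\fun p(t)$ implies $s\sim_{L\BA}t$. The converse holds
    if $\Lambda$ is separating.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Since $f^{-1}$ and $g^{-1}$ agree on $\BA$, \eqref{eq:nat} shows
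  that $(\fun f)^{-1}$ and $(\fun g)^{-1}$ agree on the generators of
  $L\BA$. (b) By~\eqref{eq:nat}, $s\sim_{L\BA}t$ iff
  $\fun p(s)\sim_{L\Pow Z}\fun p(t)$.
\end{proof}

\paragraph{Extending Models}
A model $(X',\xi',\tau')$ \emph{extends} $(X,\xi,\tau)$ along an
inclusion $\iota:X\to X'$ if $\xi'\iota=\fun\iota\circ\xi$ and
$\tau'(v)\cap X=\tau(v)$ for all $v$. By~\eqref{eq:nat} and induction
on formulas, each $x\in X$ then has the same theory in both models. In
particular, this applies to the summands of a disjoint union of models.

\begin{lem}\label{lem:root}
  Let $(X,\xi,\tau)$ be a model, $t\in\fun X$ and $S\subseteq V$. Then
  some model has a state $z$ that satisfies exactly the variables in
  $S$, and satisfies $\hearts(\chi_1,\dots,\chi_n)$ iff
  $t\in\hearts_X(\Sem{\chi_1},\dots,\Sem{\chi_n})$, with the
  $\Sem{\chi_i}$ taken in the given model.
\end{lem}
\begin{proof}
  Extend the model by one new state $z$, with true variables $S$ and
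  $\xi'(z)=\fun\iota(t)$. The old states keep their theories, so the
  claim is an instance of~\eqref{eq:nat}.
\end{proof}

\section{Surjective Weak Pullbacks}

\begin{defn}
  The \emph{pullback} of $f:X\to Z$ and $g:Y\to Z$ is
  $P=\{(x,y)\in X\times Y\mid f(x)=g(y)\}$, with projections
  $\pi_1,\pi_2$. The functor $\fun$ \emph{preserves finite surjective
    weak pullbacks} if, whenever $f,g$ are surjections between finite
  sets and $\fun f(s)=\fun g(t)$, there is $w\in\fun P$ with
  $\fun\pi_1(w)=s$ and $\fun\pi_2(w)=t$.
\end{defn}

Interpolation can be put in a similar form.

\begin{defn}
  Let $\BA,\BB,\BC$ be algebras on $X$. Then $\BC$ \emph{mediates}
  between $\BA$ and $\BB$ if for all $A\in\BA$ and $B\in\BB$ with
  $A\subseteq B$ there is $C\in\BC$ with $A\subseteq C\subseteq B$.
\end{defn}

\begin{lem}[Amalgamation]\label{lem:amalg}
  Let $\BA,\BB,\BC$ be finite algebras on $X$. Then $\BC$ mediates
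  between $\BA$ and $\BB$ iff for all $x\sim_\BC y$ there is $z\in X$
  with $x\sim_\BA z\sim_\BB y$.
\end{lem}
\begin{proof}
  `Only if': Let $A$ be the $\sim_\BA$-class of $x$ and $B$ the
  $\sim_\BB$-class of $y$. If $A$ and $B$ were disjoint, some $C\in\BC$
  would satisfy $A\subseteq C\subseteq X\setminus B$, and so contain
  $x$ but not $y$. Take $z\in A\cap B$.

  `If': Given $A\subseteq B$, let $C\supseteq A$ be the union of the
  $\sim_\BC$-classes that meet $A$. For $y\in C$, choose $x\in A$ with
  $x\sim_\BC y$, and then $z$. We have $z\in A\subseteq B$, so
  $y\in B$.
\end{proof}

\section{One-Step Interpolation}

In our notation, \cite[Definition~4.1]{SSP} reads as follows.

\begin{defn}
  Algebras $\BA_1,\BA_2$ on a set $X$ are \emph{interpolable} if
  $\BA_1\cap\BA_2$ mediates between them. The logic $\Lang(\Lambda)$
  has \emph{one-step interpolation} if $L(\BA_1\cap\BA_2)$ mediates
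  between $L\BA_1$ and $L\BA_2$ whenever $\BA_1,\BA_2$ are
  interpolable.
\end{defn}

We establish this property for arbitrary algebras and use it only for
finite ones, so the results hold whether or not finiteness is read into
the definition. Consider the following statement about algebras
$\BA,\BB,\BC$ on a common set:
\begin{equation}\tag{$*$}\label{eq:star}
  \text{if $\BC$ mediates between $\BA$ and $\BB$, then $L\BC$
    mediates between $L\BA$ and $L\BB$.}
\end{equation}

\begin{lem}\label{lem:star}
  (a) One-step interpolation implies \eqref{eq:star} whenever
  $\BC\subseteq\BA\cap\BB$. (b) If \eqref{eq:star} holds for all finite
  $\BA,\BB,\BC$, then $\Lang(\Lambda)$ has one-step interpolation.
\end{lem}
\begin{proof}
  (a) Mediation, applied to the inclusions $A\subseteq A$, forces
  $\BC=\BA\cap\BB$.

  (b) Let $\BA_1,\BA_2$ be interpolable. Given members of $L\BA_1$ and
  $L\BA_2$ lie in $L\BA$ and $L\BB$, respectively, for some finite
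  $\BA\subseteq\BA_1$ and $\BB\subseteq\BA_2$. For each inclusion
  $A\subseteq B$ with $A\in\BA$, $B\in\BB$, choose an intermediate set
  in $\BA_1\cap\BA_2$. Apply \eqref{eq:star} to the finite algebra $\BC$
  that these sets generate.
\end{proof}

\begin{lem}\label{lem:sufficient}
  If $\Lambda$ is separating and $\fun$ preserves finite surjective
  weak pullbacks, then $\Lang(\Lambda)$ has one-step interpolation.
\end{lem}
\begin{proof}
  We prove \eqref{eq:star} for finite algebras $\BA,\BB,\BC$ on $X$.
  Choose a finite subset $e:Y\hookrightarrow X$ and a map $r:X\to Y$
  such that $er(x)$ is equivalent to $x$ under all three algebras. Let
  $q$ be the quotient map of $Y$ modulo $\sim_\BC$. The pullback of $q$
  with itself is $P=\{(x,y)\in Y\times Y\mid x\sim_\BC y\}$, and
  Lemma~\ref{lem:amalg} gives $h:P\to X$ with
  $x\sim_\BA h(x,y)\sim_\BB y$.

  Let $s\sim_{L\BC}t$. The fibres of $qr$ are the $\sim_\BC$-classes,
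  so $\fun q(\fun r(s))=\fun q(\fun r(t))$ by Lemma~\ref{lem:nat}(b).
  Thus there is $w\in\fun P$ with $\fun\pi_1(w)=\fun r(s)$ and
  $\fun\pi_2(w)=\fun r(t)$. By Lemma~\ref{lem:nat}(a),
  \[
    \fun h(w)\;\sim_{L\BA}\;\fun(e\pi_1)(w)=\fun(er)(s)\;\sim_{L\BA}\;s,
  \]
  and likewise $\fun h(w)\sim_{L\BB}t$. Now apply Lemma~\ref{lem:amalg}
  on $\fun X$.
\end{proof}

\begin{lem}\label{lem:necessary}
  If $\Lambda$ is separating and $\Lang(\Lambda)$ has one-step
  interpolation, then $\fun$ preserves finite surjective weak
  pullbacks.
\end{lem}
\begin{proof}
  Let $P$ be the pullback of surjections $f:X\to Z$, $g:Y\to Z$ between
  finite sets, and put $p=f\pi_1=g\pi_2$. On $P$, take
  $\BA=\pi_1^{-1}\Pow X$, $\BB=\pi_2^{-1}\Pow Y$ and
  $\BC=p^{-1}\Pow Z\subseteq\BA\cap\BB$. If $(x,y)\sim_\BC(x',y')$,
  then $(x,y')\in P$ and $(x,y)\sim_\BA(x,y')\sim_\BB(x',y')$. So $\BC$
  mediates between $\BA$ and $\BB$, and hence $L\BC$ mediates between
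  $L\BA$ and $L\BB$ by Lemma~\ref{lem:star}(a).

  Let $\fun f(s)=\fun g(t)$. The projections are surjective and thus
  have sections, so $s=\fun\pi_1(s')$ and $t=\fun\pi_2(t')$ for some
  $s',t'\in\fun P$. Then $\fun p(s')=\fun p(t')$, so
  $s'\sim_{L\BC}t'$. Lemma~\ref{lem:amalg} gives $w$ with
  $s'\sim_{L\BA}w\sim_{L\BB}t'$. By Lemma~\ref{lem:nat}(b),
  $\fun\pi_1(w)=s$ and $\fun\pi_2(w)=t$.
\end{proof}

\section{Uniform Interpolation}

\begin{defn}
  The logic $\Lang(\Lambda)$ has \emph{interpolation} if for each valid
  $\phi\to\psi$ there is a formula $\rho$ over the common variables of
  $\phi$ and $\psi$ such that $\phi\to\rho$ and $\rho\to\psi$ are
  valid. Interpolation for the \emph{one-step logic} is defined in the
  same way, with one-step formulas and one-step validity.

  Let $V_0$ be a set of variables of $\phi$. A \emph{uniform
    $V_0$-interpolant} of $\phi$ is a formula $\rho$ over $V_0$ such
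  that $\phi\to\rho$ is valid, and $\rho\to\psi$ is valid whenever
  $\phi\to\psi$ is valid and the common variables of $\phi$ and $\psi$
  lie in $V_0$. The logic has \emph{uniform interpolation} if such a
  $\rho$ always exists.
\end{defn}

\begin{lem}\label{lem:flatten}
  If $\Lang(\Lambda)$ has interpolation, then so does the one-step
  logic.
\end{lem}
\begin{proof}
  Let $\phi\to\psi$ be one-step valid, with set of variables $W$ and
  common variables $V_0$. A state $x$ of a model satisfies a one-step
  formula $\chi$ iff $\xi(x)\in\chi\tau$. So $\phi\to\psi$ is valid,
  and has an interpolant $\theta$ over $V_0$. Put $X=2^W$.
  By~\eqref{eq:canonical}, we need a one-step formula $\rho$ over $V_0$
  with $\phi\kappa\subseteq\rho\kappa\subseteq\psi\kappa$.

  If $\fun X$ is empty, take $\rho=\bot$. Otherwise, make $X$ into a
  model with a \emph{constant} map $\xi$ and a valuation extending
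  $\kappa$. Each formula $\hearts(\dots)$ then has extension
  $\emptyset$ or $X$. Hence each formula $\chi$ over $V_0$ has the same
  extension as some propositional formula $\chi^\circ$ over $V_0$.
  Obtain $\rho$ from $\theta$ by replacing the variables outside all
  modalities with $\bot$, and each argument $\chi$ of an outermost
  modality with $\chi^\circ$. For $t\in\fun X$, the state given by
  Lemma~\ref{lem:root} for $t$ and $S=\emptyset$ satisfies $\phi$,
  $\theta$, $\psi$ iff $t$ lies in $\phi\kappa$, $\rho\kappa$,
  $\psi\kappa$, respectively. The two inclusions follow.
\end{proof}

We come to the central implication.

\begin{thm}\label{thm:uniform}
  If $\Lang(\Lambda)$ has one-step interpolation, then it has uniform
  interpolation. Uniform interpolants of $\phi$ can be chosen of rank
  at most that of $\phi$.
\end{thm}
\begin{proof}
  For each set of formulas that is the theory of some state, choose a
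  model containing such a state, and let $(X,\xi,\tau)$ be the disjoint
  union of these models. Then $\phi\to\psi$ is valid iff
  $\Sem{\phi}\subseteq\Sem{\psi}$. Let $\BD$ be the algebra of all sets
  $\Sem{\chi}$. The state in Lemma~\ref{lem:root} has the same theory as
  some state of $X$, so:
  \begin{itemize}
  \item[(R)] for all $t\in\fun X$ and $S\subseteq V$, some $z\in X$
    satisfies exactly the variables in $S$ and has
    $\xi(z)\sim_{L\BD}t$.
  \end{itemize}
  For finite $W\subseteq V$, let $\BA_n(W)\subseteq\BD$ consist of the
  extensions of the formulas over $W$ of rank at most $n$. Then
  $\BA_0(W)$ is generated by the $\tau(v)$ with $v\in W$, and
  $\BA_{n+1}(W)$ by these sets together with $\xi^{-1}L\BA_n(W)$. So all
  these algebras are finite, and
  \begin{equation}\label{eq:step}
    x\sim_{\BA_{n+1}(W)}y\quad\text{iff}\quad
    \text{$x,y$ agree on $W$ and }\xi(x)\sim_{L\BA_n(W)}\xi(y).
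  \end{equation}

  \emph{Claim.} Let $V_1,V_2\subseteq V$ be finite, $W=V_1\cap V_2$ and
  $n\le m$. Then $\BA_n(W)$ mediates between $\BA_n(V_1)$ and
  $\BA_m(V_2)$.

  \smallskip
  We use induction on $n$. By Lemma~\ref{lem:amalg}, we must find, for
  $x\sim_{\BA_n(W)}y$, a state $z$ with
  $x\sim_{\BA_n(V_1)}z\sim_{\BA_m(V_2)}y$. Since $x$ and $y$ agree on
  $W$, some $S\subseteq V$ matches the valuation of $x$ on $V_1$ and
  that of $y$ on $V_2$. If $n=0$, apply (R) to $\xi(y)$ and $S$. The
  resulting state agrees with $x$ on $V_1$, and with $y$ on all
  formulas over $V_2$.

  If $n>0$, then by induction $\BA_{n-1}(W)$ mediates between
  $\BA_{n-1}(V_1)$ and $\BA_{m-1}(V_2)$, and it is contained in both.
  By Lemma~\ref{lem:star}(a), mediation persists when we apply $L$. We
  have $\xi(x)\sim_{L\BA_{n-1}(W)}\xi(y)$ by~\eqref{eq:step}, so
  Lemma~\ref{lem:amalg} gives $t\in\fun X$ with
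  \[
    \xi(x)\;\sim_{L\BA_{n-1}(V_1)}\;t\;\sim_{L\BA_{m-1}(V_2)}\;\xi(y).
  \]
  Apply (R) to $t$ and $S$. By~\eqref{eq:step}, the resulting state $z$
  is as required. This proves the claim.

  \smallskip
  Now let $\phi$ have rank $n$ and set of variables
  $V_1\supseteq V_0$. Choose $\rho$ over $V_0$, of rank at most $n$,
  such that $\Sem{\rho}$ is the least member of $\BA_n(V_0)$ containing
  $\Sem{\phi}$. Let $\phi\to\psi$ be valid, where $\psi$ has set of
  variables $V_2$ and $V_1\cap V_2\subseteq V_0$. For $m$ large, the
  claim gives $C\in\BA_n(V_1\cap V_2)\subseteq\BA_n(V_0)$ with
  $\Sem{\phi}\subseteq C\subseteq\Sem{\psi}$. Hence
  $\Sem{\phi}\subseteq\Sem{\rho}\subseteq C\subseteq\Sem{\psi}$.
\end{proof}

We have now proved the theorem of Seifan, Schr\"oder and Pattinson,
without the monotonicity assumption in its last clause.

\begin{thm}\label{thm:main}
  For finite $\Lambda$, each of the following statements implies the
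  next.
  \begin{enumerate}
  \item $\Lambda$ is separating and $\fun$ preserves finite surjective
    weak pullbacks.
  \item $\Lang(\Lambda)$ has one-step interpolation.
  \item $\Lang(\Lambda)$ has uniform interpolation.
  \item $\Lang(\Lambda)$ has interpolation.
  \item The one-step logic has interpolation.
  \end{enumerate}
  If $\Lambda$ is separating, then (2) implies (1).
\end{thm}
\begin{proof}
  The four implications are Lemma~\ref{lem:sufficient},
  Theorem~\ref{thm:uniform}, immediate from the definitions, and
  Lemma~\ref{lem:flatten}, respectively. The last clause is
  Lemma~\ref{lem:necessary}.
\end{proof}

The cycle can in fact be closed, by encoding three given algebras in
three blocks of variables.

\begin{propn}\label{prop:converse}
  In Theorem~\ref{thm:main}, (5) implies (2). Thus (2)--(5) are
  equivalent, and for separating $\Lambda$ all five statements are
  equivalent.
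\end{propn}
\begin{proof}
  By Lemma~\ref{lem:star}(b), it suffices to prove \eqref{eq:star} for
  finite algebras $\BA,\BB,\BC$ on a set $X$. If $X$ is empty, the
  three algebras coincide and \eqref{eq:star} is trivial. Otherwise,
  choose $K=2^k$ and maps $r:X\to K$, $e:K\to X$ such that $er(x)$ is
  equivalent to $x$ under all three algebras. Let $c(x)$ be a fixed
  representative of the $\sim_\BC$-class of $x$. For $x\sim_\BC y$,
  choose $h(x,y)$ with $x\sim_\BA h(x,y)\sim_\BB y$, using
  Lemma~\ref{lem:amalg}. For $a,b\in K$, put $d(a,b)=e(b)$ if
  $e(b)\sim_\BC e(a)$, and $d(a,b)=e(a)$ otherwise. Then always
  $d(a,b)\sim_\BC e(a)$, so we can define $j:X\to K^3$ and
  $g:K^3\to X$ by
  \[
    j(x)=(rc(x),r(x),r(x)),\qquad g(a,b,b')=h(d(a,b),d(a,b')).
  \]
  Since $erc(x)\sim_\BC er(x)$, we have $gj(x)=h(er(x),er(x))$, which is
  equivalent to $x$ under both $\BA$ and $\BB$. By
  Lemma~\ref{lem:nat}(a), $(\fun j)^{-1}(\fun g)^{-1}$ therefore fixes
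  all members of $L\BA$ and $L\BB$.

  Identify $K^3$ with $2^{U_0\cup U_1\cup U_2}$ for disjoint sets
  $U_0,U_1,U_2$ of $k$ variables each. For $A\in\BA$, we have
  $g(a,b,b')\in A$ iff $d(a,b)\in A$, so $g^{-1}[A]$ is defined by a
  propositional formula over $U_0\cup U_1$. Likewise, $g^{-1}[B]$ is
  defined over $U_0\cup U_2$ for $B\in\BB$. Now let
  $\Phi\subseteq\Psi$ with $\Phi\in L\BA$ and $\Psi\in L\BB$.
  By~\eqref{eq:nat}, $(\fun g)^{-1}[\Phi]=\phi\kappa$ and
  $(\fun g)^{-1}[\Psi]=\psi\kappa$ for one-step formulas $\phi$ over
  $U_0\cup U_1$ and $\psi$ over $U_0\cup U_2$. By~\eqref{eq:canonical}
  and (5), there is a one-step formula $\rho$ over $U_0$ with
  $\phi\kappa\subseteq\rho\kappa\subseteq\psi\kappa$. Taking preimages
  under $\fun j$ gives
  \[
    \Phi\subseteq(\fun j)^{-1}[\rho\kappa]\subseteq\Psi.
  \]
  The first component of $j$ is constant on $\sim_\BC$-classes, so
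  $j^{-1}[\kappa(u)]\in\BC$ for $u\in U_0$. By~\eqref{eq:nat}, the
  middle set thus lies in $L\BC$.
\end{proof}

\begin{expl}
  The neighbourhood functor is given by $\Nei X=\Pow\Pow X$ and
  $\Nei f(\alpha)=\{C\mid f^{-1}[C]\in\alpha\}$. It has the separating,
  non-monotone modality $\Box_X(A)=\{\alpha\mid A\in\alpha\}$, and its
  logic has one-step interpolation. In~\cite[Example~3.3(1)]{SSP} it is
  asserted that $\Nei$ does not preserve finite surjective weak
  pullbacks, which would contradict Lemma~\ref{lem:necessary}. That
  assertion is mistaken. Let $f,g$ be surjective and
  $\Nei f(\alpha)=\Nei g(\beta)$, and put
  \[
    \gamma=\{\pi_1^{-1}[A]\mid A\in\alpha\}\cup
           \{\pi_2^{-1}[B]\mid B\in\beta\}.
  \]
  If $\pi_1^{-1}[A]=\pi_2^{-1}[B]$, then $A=f^{-1}[C]$ and
  $B=g^{-1}[C]$ for $C=f[A]$, so $A\in\alpha$ iff $B\in\beta$. As the
  maps $\pi_i^{-1}$ are injective, it follows that
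  $\Nei\pi_1(\gamma)=\alpha$ and $\Nei\pi_2(\gamma)=\beta$. (For finite
  sets, this is also an instance of Gumm's result on Mal'cev
  varieties~\cite{Gumm20}, since $\Nei X$ is then the free Boolean
  algebra on $X$.) Uniform interpolation for neighbourhood logic is
  therefore covered by condition~(1).
\end{expl}

\section{Conclusions}

The interpolation theorem for coalgebraic modal logic follows from one
elementary description of interpolation, applied alternately to states
and to their successor structures. For finitely many modalities,
one-step, Craig and uniform interpolation coincide. When the modalities
are separating, these properties depend only on the functor, and hold
precisely when it preserves finite surjective weak pullbacks. Our proof
bounds the rank of interpolants but gives no useful bound on their
size, and it does not address fixpoint operators.

\end{document}
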